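\documentclass[10pt]{article}
\usepackage[paper=a4paper,top=3cm,inner=2.54cm,outer=2.54cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{din}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\one}{\mathbf 1}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A short proof of the non-zero criterion for\\
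M{\oe}glin-Renard's parameters of $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An A-packet of $\U(p,q)$ of good parity consists of the non-zero members of an
explicit list of modules $A_\q(\lambda)$. Huang characterized these members by
linear inequalities, through a long analysis of Trapa's tableau algorithm. We
prove the same criterion, in the whole mediocre range, without tableaux.
Coherent continuation turns $A_\q(\lambda)$ into a product of projections and
sign changes on an exterior algebra. The transition maps and the necessity of
the inequalities are then commutation rules, and sufficiency comes from
extending a Lipschitz function on an interval of integers.
\end{abstract}

\tableofcontents

\section{Introduction}

Local A-packets are the building blocks of the endoscopic classification of
automorphic representations (\cite{Arthur,Mok}). They are defined by character
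identities, from which even the size of a packet is hard to read. For real
unitary groups, M{\oe}glin and Renard (\cite{MR}) reduced their construction to
the case of good parity, and in that case listed the members as cohomologically
induced modules $A_\q(\lambda)$. Some modules on the list are zero, and one has
to decide which.

Trapa (\cite{Trapa}) gave an algorithm for this, based on the description of
annihilators and associated varieties by tableaux. Du (\cite{Du}) made it
explicit in the nice range. Huang (\cite{Huang}) treated the whole mediocre
range and found a closed answer: the module is non-zero exactly when every
pair of adjacent segments, in every admissible arrangement, satisfies one
inequality. This has the same form as the $p$-adic criterion of Xu and Atobe
(\cite{Xu,Atobe}). Huang's proof computes the effect of each step of Trapa's
algorithm, compares the tableaux of different arrangements, and ends with an
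induction on nested minima. More recently Deng, Huang, Xu and Zhao
(\cite{DHXZ}) matched the real and $p$-adic packets by means of the geometry of
Langlands parameters. This gives another route to the question, which rests on
the $p$-adic theory.

In this article we prove Huang's criterion (Theorem \ref{main}) directly. The
argument has three parts.
\begin{itemize}
\item The Hecht-Schmid character identities for $\U(p,q)$ are the
anticommutation relations of creation and annihilation operators. Hence
$A_\q(\lambda)\ne0$ if and only if a certain product of operators on an exterior
algebra can be non-zero. There is one factor for each segment.
\item Two factors attached to nested segments satisfy an exchange relation,
which is the transition map. Two adjacent factors have product zero unless
Huang's inequality holds. This gives necessity.
\item If all the inequalities hold, we choose the vectors that define the
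operators one at a time, and keep the product non-zero. The only thing to be
remembered along the way is a path with steps $\pm1$.
\end{itemize}
From representation theory we use four general facts on coherent families and
cohomological induction, stated in subsection \ref{facts}. We use no result of
\cite{Huang}, no primitive ideals or associated varieties, and nothing
$p$-adic. The irreducibility of $A_\q(\lambda)$ is not needed either.

The criterion and the transition maps are due to Huang. The two elementary
verifications in subsections \ref{transition} and \ref{simplify} follow
\cite[Section 4]{Huang}, in more convenient coordinates. As far as we recall,
coordinates of this kind, in which an exchange is a reflection, are used on the
$p$-adic side by Atobe and M\'inguez (\cite{AM}). The coherent continuation
representation of $\U(p,q)$ was determined by Barbasch and Vogan (\cite{BV}).
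The extension formula in Lemma \ref{extend} is McShane's (\cite{McShane}), and
the degeneration of flags in Lemma \ref{vector} is of the kind familiar from
Bott-Samelson varieties (\cite{Magyar}). We have not seen the operator model, or
its use for this problem, elsewhere.

Section \ref{results} fixes notations and states the criterion. Section
\ref{model} builds the operator model. Sections \ref{necessity} and
\ref{sufficiency} prove the two implications.

\section{Notations and results}\label{results}

\subsection{Parametrization of A-packets}

Let $G=\U(p,q)$ and $n=p+q$. An A-parameter of good parity has base change
$\bigoplus_{i=1}^r(z/\bar z)^{a_i/2}\boxtimes\mathcal S_{m_i}$, with
$\sum m_i=n$ and $a_i+m_i\equiv n\bmod 2$. We record it by the \textbf{segments}
\[
\nu_i=[b_i,e_i]=(b_i,b_i-1,\dots,e_i),\qquad
b_i=\tfrac{a_i+m_i-1}2,\quad e_i=\tfrac{a_i-m_i+1}2 .
\]
Put $\MR=\{\underline p\in\Z^r\mid p_1+\dots+p_r=p\}$ and $q_i=m_i-p_i$.

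Suppose that $0\le p_i\le m_i$ for all $i$. Let $\q=\mathfrak l\oplus\fu$ be the
$\theta$-stable block upper triangular parabolic subalgebra of
$\g=\mathfrak{gl}(n,\C)$ whose Levi subgroup is
$L=\U(p_1,q_1)\times\dots\times\U(p_r,q_r)$, the blocks being in this order. Let
$\lambda$ be the character of $L$ for which $\lambda+\rho$ is the concatenation
$\nu=(\nu_1,\dots,\nu_r)$, where $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. In the
notation of \cite[Chapter V]{KV}, we set
\[
A(\underline p)=A_\q(\lambda)=\mathcal L_S(\C_\lambda),\qquad
S=\dim(\fu\cap\mathfrak k).
\]
For all other $\underline p\in\MR$ we set $A(\underline p)=0$. When the $a_i$ are
in the decreasing order of \cite{MR}, the non-zero $A(\underline p)$ form the
A-packet (\cite[Theorem 4.1]{MR}).

\subsection{Admissible arrangements}

\begin{din}
Write $\nu_i>\nu_j$ if $b_i>b_j$ and $e_i>e_j$. If neither $\nu_i>\nu_j$ nor
$\nu_j>\nu_i$, the two segments are \textbf{nested}. An arrangement
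$(\nu_{\sigma(1)},\dots,\nu_{\sigma(r)})$ is \textbf{admissible} if $\nu_i$ stands
to the left of $\nu_j$ whenever $\nu_i>\nu_j$. The set of such $\sigma\in S_r$ is
denoted by $\Sigma_r$.
\end{din}

We assume that the given arrangement is admissible, that is, $\Id\in\Sigma_r$.
As in \cite{Huang}, we fix an order among the copies of each repeated segment and
treat it as strict containment. So for nested segments with $i\ne j$, exactly one
of $\nu_i\subset\nu_j$ and $\nu_j\subset\nu_i$ holds.

An \textbf{exchange} interchanges two adjacent nested segments; it preserves
admissibility. It acts on the parameter by changing the two entries concerned:
\begin{equation}\label{phi}
(p_k,p_{k+1})\longmapsto
\begin{cases}
(q_{k+1},\ p_k+p_{k+1}-q_{k+1})&\text{if the left segment is the larger one},\\
(p_k+p_{k+1}-q_k,\ q_k)&\text{if the left segment is the smaller one}.
\end{cases}
\end{equation}
Every $\sigma\in\Sigma_r$ is reached from $\Id$ by exchanges, and the resulting
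parameter $\underline p^\sigma$ does not depend on the route (Lemma
\ref{welldefined}). Put $q^\sigma_k=m_{\sigma(k)}-p^\sigma_k$.

\subsection{The non-zero criterion}

Let $\Sigma_r(i,j)$ be the set of admissible arrangements in which $\nu_i$ and
$\nu_j$ are adjacent. With $k=\sigma^{-1}(i)$ and $l=\sigma^{-1}(j)$, consider the
conditions
\begin{align*}
\mathrm B^\sigma(i)&:\quad 0\le p^\sigma_k\le m_i,\\
\mathrm C^\sigma(i,j)&:\quad
\min\{p^\sigma_k,q^\sigma_l\}+\min\{q^\sigma_k,p^\sigma_l\}\ge\#(\nu_i\cap\nu_j).
\end{align*}

\begin{thm}[{\cite[Theorem 2.11]{Huang}}]\label{main}
Let $\underline p\in\MR$. Then $A(\underline p)\ne0$ if and only if
\begin{itemize}
\item $\mathrm B^\sigma(i)$ holds for all $i$ and all $\sigma\in\Sigma_r$, and
\item $\mathrm C^\sigma(i,j)$ holds for all $i,j$ and all $\sigma\in\Sigma_r(i,j)$.
\end{itemize}
\end{thm}

Call two segments \textbf{neighbors} if one covers the other for the partial
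order $>$ or for the partial order $\subset$. The criterion has the following
shorter form.

\begin{thm}[{\cite[Theorem 2.13]{Huang}}]\label{short}
We have $A(\underline p)\ne0$ if and only if $0\le p_i\le m_i$ for all $i$, and each
pair of neighbors $\nu_i,\nu_j$ satisfies $\mathrm C^\sigma(i,j)$ for at least one
$\sigma\in\Sigma_r(i,j)$.
\end{thm}

\subsection{Framework of proof}

We replace $\underline p^\sigma$ by the \textbf{labels}
\[
x_i^\sigma=(-1)^{k-1}(p^\sigma_k-q^\sigma_k),\qquad k=\sigma^{-1}(i).
\]
They are attached to the segments rather than to the positions, and
$x^\sigma_i\equiv m_i\bmod 2$. We drop $\sigma$ when it is clear. Formula \eqref{phi}
becomes a single rule:
\begin{equation}\label{rule}
\text{when $\nu_i\subset\nu_j$ are exchanged, $x_j$ becomes $2x_i-x_j$ and the other
labels are kept.}
\end{equation}
The left side of $\mathrm C^\sigma(i,j)$ equals
$\min\{m_i,\,m_j,\,\frac12(m_i+m_j-|x^\sigma_i-x^\sigma_j|)\}$. Therefore
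\[
\mathrm B^\sigma(i)\iff|x^\sigma_i|\le m_i,\qquad
\mathrm C^\sigma(i,j)\iff|x^\sigma_i-x^\sigma_j|\le d(i,j),
\]
where
\begin{equation}\label{distance}
d(i,j)=m_i+m_j-2\,\#(\nu_i\cap\nu_j)\le|b_i-b_j|+|e_i-e_j|.
\end{equation}
Proposition \ref{dictionary} translates $A(\underline p)\ne0$ into a statement of
linear algebra about the labels. After it, no representation theory is used.

\section{The operator model}\label{model}

\subsection{Coherent families}\label{facts}

A \textbf{coherent family} for $G$ is a map $\Theta$ from $\rho+\Z^n$ to the
Grothendieck group, with real coefficients, of finite length $(\g,K)$-modules.
One requires that $\Theta(\mu)$ have infinitesimal character $\mu$, and that
$\Theta(\mu)\otimes F=\sum_\delta\Theta(\mu+\delta)$ for every finite dimensional
algebraic representation $F$ of $\GL(n,\C)$, where $\delta$ runs over the weights
of $F$ with multiplicity. The group $S_n$ acts by
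$(w\Theta)(\mu)=\Theta(w^{-1}\mu)$.

A \textbf{clan} $\gamma$ of signature $(p,q)$ consists of some number $k\ge0$ of
disjoint pairs in $\{1,\dots,n\}$, together with $p-k$ signs $+$ and $q-k$ signs $-$
on the remaining positions (see \cite{Yamamoto}). The group $S_n$ permutes clans.
For strictly decreasing $\mu\in\rho+\Z^n$, the standard modules with infinitesimal
character $\mu$ are indexed by clans. Each pair $\{i,j\}$ gives a character of a
Levi factor $\GL(1,\C)$, determined by $\mu_i$ and $\mu_j$. The other coordinates
and their signs give the Harish-Chandra parameter of a discrete series of
$\U(p-k,q-k)$.

Here are the facts that we quote.
\begin{enumerate}[label=(F\arabic*)]
\item For regular $\mu$, the map $\Theta\mapsto\Theta(\mu)$ is a bijection from
coherent families onto virtual modules with infinitesimal character $\mu$
(\cite[Section 7.2]{V81}). So the families $\Theta_\gamma$ through the standard
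modules form a basis.

\item Let $s=(k,k+1)$. Then
\[
s\Theta_\gamma=
\begin{cases}
-\Theta_\gamma&\text{if $k,k+1$ carry equal signs},\\
\Theta_{\gamma'}-\Theta_{s\gamma}&\text{if $k,k+1$ carry opposite signs},\\
\Theta_{s\gamma}&\text{otherwise},
\end{cases}
\]
where $\gamma'$ is obtained by replacing the two opposite signs with the pair
$\{k,k+1\}$. These are the usual formulas for a compact, a noncompact type I, and a
real or complex simple root (\cite[Chapter 8]{V81}, \cite[Section 14]{V82}). The first
two are the Hecht-Schmid identities.

\item Let $\Theta_i$ be a coherent family for $\U(p_i,q_i)$, and cut $\mu-\rho(\fu)$
into blocks $(\mu^1,\dots,\mu^r)$. Then
\[
(\Theta_1*\dots*\Theta_r)(\mu)=\sum_j(-1)^{S-j}
\mathcal L_j\bigl(\Theta_1(\mu^1)\boxtimes\dots\boxtimes\Theta_r(\mu^r)\bigr)
\]
is a coherent family for $G$ (\cite[Section 7.2]{V81}). If the clans $\gamma_i$ have
no pairs, then $\Theta_{\gamma_1}*\dots*\Theta_{\gamma_r}$ is the family of the
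concatenated clan. This is induction in stages for discrete series
(\cite[Chapter XI]{KV}).

\item For an admissible arrangement, $\mathcal L_j(\C_\lambda)=0$ when $j\ne S$.
Indeed, admissibility means that $\lambda$ is in the mediocre range, where the
generalized Verma module used to define $\mathcal L_j(\C_\lambda)$ is irreducible
(\cite[Theorem 3.1, Definition 3.4, Lemma 3.5]{Trapa}, \cite[Theorem 5.99]{KV}).
\end{enumerate}

We recall how translation from a wall detects vanishing. Let $W_\mu\subseteq S_n$
be the stabilizer of $\mu$.

\begin{lem}\label{wall}
$\Theta(\mu)=0$ if and only if $\sum_{w\in W_\mu}w\Theta=0$.
\end{lem}
\begin{proof}
The value of the sum at $\mu$ is $|W_\mu|\,\Theta(\mu)$, which gives one direction.
For the other, take a regular $\mu'\in\rho+\Z^n$ in a chamber whose closure contains
$\mu$, and let $F$ be irreducible with extreme weight $\mu'-\mu$. The weights of $F$
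have length at most $|\mu'-\mu|$. On the other hand $|w\mu'-\mu|\ge|\mu'-\mu|$, with
equality exactly for $w\in W_\mu$. So the part of $\Theta(\mu)\otimes F$ with
infinitesimal character $\mu'$ is $\sum_{w\in W_\mu}\Theta(w\mu')$. If
$\Theta(\mu)=0$ this vanishes, and (F1) applies.
\end{proof}

\subsection{Operators on an exterior algebra}

Fix a Euclidean space $E$ of large dimension. For $v\in E$, let $c^+(v)$ be exterior
multiplication by $v$ on $\bigwedge E$, and let $c^-(v)$ be contraction with $v$. Then
\begin{equation}\label{CAR}
c^\pm(v)c^\pm(v')+c^\pm(v')c^\pm(v)=0,\qquad
c^+(v)c^-(v')+c^-(v')c^+(v)=\langle v,v'\rangle .
\end{equation}
An orthonormal basis of $E$ gives a basis of $\bigwedge E$ by monomials. We describe
a monomial by giving the sign $-1$ to the basis vectors that occur in it, and $+1$
to the others. For a basis vector $u$, the operator $c^\epsilon(u)$ kills the monomials
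in which $u$ has sign $-\epsilon$. In the others it reverses the sign of $u$, up to
a scalar $\pm1$. Put $c(u)=c^+(u)+c^-(u)$; then $c(u)^2=1$.

Let $U\subseteq E$ be a subspace with orthonormal basis $u_1,\dots,u_m$, completed to
one of $E$. We attach three operators to it.
\begin{itemize}
\item $J_U$ multiplies a monomial by the sum of the signs of $u_1,\dots,u_m$. It
equals $m-2D_U$, where the derivation $D_U$ extends the orthogonal projection onto
$U$. So it depends only on $U$, and does so continuously.
\item $\Pi(U,x)$ is the projection onto the $x$-eigenspace of $J_U$. It is zero if
$|x|>m$. For fixed $m$ and $x$ it is a fixed polynomial in $J_U$.
\item $\Gamma_U=c(u_m)\cdots c(u_1)$ is invertible and reverses the signs of
$u_1,\dots,u_m$. It is the Clifford volume element of $U$, so up to sign it depends
only on $U$.
\end{itemize}
Our basic operator, defined up to a sign that will never matter, is
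\[
T(U,x)=\Gamma_{U^\perp}\Pi(U,x).
\]
It kills a monomial unless the signs inside $U$ add up to $x$, and in that case
reverses all the signs outside $U$. Using a basis adapted to both $U$ and $V$, we get
\begin{equation}\label{commute}
J_V\,T(U,x)=
\begin{cases}
T(U,x)\,J_V&\text{if }V\subseteq U,\\
T(U,x)\,(2x-J_V)&\text{if }V\supseteq U.
\end{cases}
\end{equation}

\subsection{Understanding $A_\q(\lambda)$ by operators}

For a clan $\gamma$ with signs $\epsilon_1,\dots,\epsilon_l$ in the positions
$k_1<\dots<k_l$, define a multilinear function on $E^n$ by
\[
\Phi_\gamma(v_1,\dots,v_n)=
\prod_{\text{pairs }\{i,j\}\text{ of }\gamma}\langle v_i,v_j\rangle\ \cdot\
c^{\epsilon_l}(v_{k_l})\cdots c^{\epsilon_1}(v_{k_1}).
\]
Extend $\Theta_\gamma\mapsto\Phi_\gamma$ to a linear map $\Theta\mapsto\Phi_\Theta$.

\begin{lem}\label{Phi}
The map $\Theta\mapsto\Phi_\Theta$ is injective and has the following properties.
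\begin{enumerate}[label=$(\arabic*)$]
\item $\Phi_{w\Theta}(v_1,\dots,v_n)=\Phi_\Theta(v_{w(1)},\dots,v_{w(n)})$.
\item $\Theta(\mu)\ne0$ if and only if
$\Phi_\Theta(v_{\mu_1},\dots,v_{\mu_n})\ne0$ for some vectors $v_a\in E$, one for each
distinct entry $a$ of $\mu$.
\item $\Phi_{\Theta_1*\dots*\Theta_r}(v^1,\dots,v^r)=
\Phi_{\Theta_r}(v^r)\cdots\Phi_{\Theta_1}(v^1)$ for $v^i\in E^{m_i}$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a non-trivial combination of the $\Phi_\gamma$, take a clan $\gamma$ occurring
in it with the fewest pairs. Evaluate at unit vectors which are equal on each pair
of $\gamma$ and otherwise orthogonal. Only the clans with the same pairs as $\gamma$
survive. Their values are non-zero on disjoint sets of monomials, so they cannot
cancel. This proves injectivity.

It is enough to check (1) for $w=(k,k+1)$. The first two cases of (F2) are the two
relations \eqref{CAR}. In the third case, interchanging $v_k$ and $v_{k+1}$ turns
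$\Phi_\gamma$ into $\Phi_{s\gamma}$, because the order of the signs is not disturbed.

By Lemma \ref{wall}, injectivity and (1), we have $\Theta(\mu)=0$ exactly when the
symmetrization of $\Phi_\Theta$ over $W_\mu$ vanishes. By polarization, this means that
$\Phi_\Theta$ vanishes on all tuples that are constant on the $W_\mu$-orbits of
positions. This is (2).

Formula (3) holds for clans without pairs, by (F3). Both sides are equivariant for
$S_{m_1}\times\dots\times S_{m_r}$, since this group fixes $\rho(\fu)$. Finally, the
clans without pairs generate all coherent families under the symmetric group. Indeed,
the third case of (F2) brings the two ends of a pair together, and the second then
expresses the family through clans with fewer pairs.
\end{proof}

Let $\one_{p,q}$ be the coherent family through the trivial representation of
$\U(p,q)$. It is given by Weyl's character formula. So $w\one_{p,q}=
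\operatorname{sgn}(w)\one_{p,q}$, and $\one_{p,q}(\rho+(k,\dots,k))=\det^k$.

\begin{lem}\label{trivial}
If $v_1,\dots,v_n$ is a basis of a subspace $U$, then
$\Phi_{\one_{p,q}}(v_1,\dots,v_n)$ is a non-zero multiple of $\Gamma_U\Pi(U,p-q)$.
\end{lem}
\begin{proof}
The function $\Phi_{\one_{p,q}}$ is alternating by Lemma \ref{Phi}(1), so we may
replace the $v_k$ by an orthonormal basis $u_k$ of $U$. Only clans without pairs
contribute, and the value is
$\sum_\epsilon\kappa_\epsilon\,c^{\epsilon_n}(u_n)\cdots c^{\epsilon_1}(u_1)$. Here
$\epsilon$ runs over the sign sequences with $p$ pluses, and $\kappa_\epsilon$ is the
coefficient of $\Theta_\epsilon$ in $\one_{p,q}$. The factors anticommute, so
alternation forces all the $\kappa_\epsilon$ to have one value $\kappa$. The sum is then
$\kappa\,\Gamma_U\Pi(U,p-q)$. If $\kappa$ were zero, $\Phi_{\one_{p,q}}$ would vanish
identically, contrary to injectivity.
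\end{proof}

From now on only the differences between entries of the segments matter. We
translate all the entries by one constant, so that they lie in $\{1,\dots,N\}$, and we
take $\dim E\ge\max\{n,N\}$. For linearly independent $v=(v_1,\dots,v_N)$ in $E$ and
$\sigma\in\Sigma_r$, put
\[
U_i=\spn\{v_a\mid a\in\nu_i\},\qquad
X^\sigma(v)=T(U_{\sigma(r)},x^\sigma_{\sigma(r)})\cdots
T(U_{\sigma(1)},x^\sigma_{\sigma(1)}).
\]

\begin{prop}\label{dictionary}
$A(\underline p)\ne0$ if and only if $X^{\Id}(v)\ne0$ for some linearly independent $v$.
\end{prop}
\begin{proof}
If $|x_i|>m_i$ for some $i$, both sides are zero. Otherwise let
$\Theta=\one_{p_1,q_1}*\dots*\one_{p_r,q_r}$. By (F4), the class of $A(\underline p)$ is
$\Theta(\lambda+\rho)$. Apply Lemma \ref{Phi}(2); by density we may restrict to
independent vectors. By Lemmas \ref{Phi}(3) and \ref{trivial}, the operator to be
tested is a non-zero multiple of
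\[
\Gamma_{U_r}\Pi(U_r,p_r-q_r)\cdots\Gamma_{U_1}\Pi(U_1,p_1-q_1).
\]
Now $\Gamma_U\Pi(U,x)=\pm\Gamma_ET(U,x)$ and $T(U,x)\Gamma_E=\pm\Gamma_ET(U,-x)$. Moving
every $\Gamma_E$ to the left, we obtain $\pm\Gamma_E^rX^{\Id}(v)$.
\end{proof}

\section{Proof of necessity}\label{necessity}

\subsection{Transition maps}\label{transition}

\begin{lem}\label{welldefined}
Any two admissible arrangements are joined by exchanges. The labels obtained by
rule \eqref{rule} do not depend on the route.
\end{lem}
\begin{proof}
If two admissible arrangements differ, some adjacent pair of the first appears in
the opposite order in the second. This pair is nested, and exchanging it lowers the
number of pairs on which the two arrangements disagree.

Extend $\subset$ to a total order. Then \eqref{rule} defines involutions
$s_1,\dots,s_{r-1}$ on all labelled arrangements, admissible or not. Distant ones
commute. The braid relation concerns the cycle formed by the six arrangements of
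three consecutive segments, so it may be checked at one of them. Start from three
segments in increasing order, with labels $x,y,z$. Both ways of reversing their order
give them the labels $x,\ 2x-y,\ 2x-2y+z$ respectively. So we have an action of
$S_r$. It lifts the simply transitive action on arrangements, whence the claim.
\end{proof}

\begin{lem}\label{exchange}
$X^\sigma(v)=\pm X^{\Id}(v)$ for all $\sigma\in\Sigma_r$.
\end{lem}
\begin{proof}
Let $U\subseteq V$. By \eqref{commute}, $\Pi(V,y)T(U,x)=T(U,x)\Pi(V,2x-y)$. Moreover
$\Gamma_{V^\perp}$ commutes with $J_U$, and commutes with $\Gamma_{U^\perp}$ up to sign.
Hence
\[
T(V,y)\,T(U,x)=\pm\,T(U,x)\,T(V,2x-y),
\]
which is rule \eqref{rule}.
\end{proof}

\subsection{Necessity in the criterion}

Suppose that $A(\underline p)\ne0$. By Proposition \ref{dictionary} and Lemma
\ref{exchange}, there is $v$ with $X^\sigma(v)\ne0$ for all $\sigma\in\Sigma_r$. Each
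factor is non-zero, which gives $\mathrm B^\sigma(i)$.

Let $\nu_j$ follow $\nu_i$ immediately in $\sigma$, so that $T(U_j,x_j)T(U_i,x_i)\ne0$.
Put $V=U_i\cap U_j$; its dimension is $\#(\nu_i\cap\nu_j)$. By \eqref{commute}, $J_V$
commutes with both factors. So both are non-zero on one eigenspace of $J_V$, say with
eigenvalue $y$. Comparing the sum of the signs in $V$ with the sum in $U_i$, and then
with the sum in $U_j$, we find
\[
|x_i-y|\le m_i-\dim V,\qquad |x_j-y|\le m_j-\dim V .
\]
Adding these gives $\mathrm C^\sigma(i,j)$. \qed

\subsection{Simplification of the criterion}\label{simplify}

Here we deduce Theorem \ref{short} from Theorem \ref{main}. This subsection is not used
in the proof of Theorem \ref{main}.

Neighbors $\nu_i,\nu_j$ are adjacent in some admissible arrangement. To see this, name
them so that $\nu_j\not>\nu_i$. List first the other segments that are greater than
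one of the two, then $\nu_i,\nu_j$, then the rest, each group by decreasing $b$. So the
conditions of Theorem \ref{main} imply those of Theorem \ref{short}. Conversely,
assume the latter.

\paragraph{Condition $\mathrm C$ for neighbors.}
We claim that $|x_i^\sigma-x_j^\sigma|$ is constant on $\Sigma_r(i,j)$. Exchanging
$\nu_i$ and $\nu_j$ preserves it. So we may compare two arrangements in which they come
in the same order, and join these as in Lemma \ref{welldefined}, with the pair treated as
one block. A segment $\nu_k$ that crosses the block is nested with both members. As they
are neighbors, it contains both or is contained in both. So $x_i$ and $x_j$ are both
kept, or both reflected in $x_k$. This proves the claim.

\paragraph{Condition $\mathrm C$ for other pairs.}
Adjacent segments that are not neighbors are nested, say $\nu_i\subset\nu_j$. We use
induction on the number of $k$ with $\nu_i\subset\nu_k\subset\nu_j$. Take such a $k$ that
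stands closest to the pair, say on its left; the other case is symmetric. Any $\nu_l$
standing between $\nu_k$ and the pair is nested with $\nu_k$. Otherwise $\nu_k>\nu_l$, so
$b_l<b_j$ and $e_l<e_i$. Admissibility then gives $e_l\ge e_j$ and $b_l\ge b_i$, so
$\nu_i\subset\nu_l\subset\nu_j$, against the choice of $k$.

Move $\nu_k$ next to the pair. Exchange $\nu_i$ and $\nu_j$, if necessary, to bring $\nu_i$
next to $\nu_k$, and then exchange $\nu_k$ and $\nu_i$. None of this changes $|x_i-x_j|$.
Now $\nu_k$ is adjacent to both, and by induction
$|x_i-x_j|\le d(i,k)+d(k,j)=m_j-m_i=d(i,j)$.

\paragraph{Condition $\mathrm B$.}
It survives an exchange of $\nu_i\subset\nu_j$, since
$|2x_i-x_j|\le|x_i|+|x_i-x_j|\le m_j$. \qed

\section{Proof of sufficiency}\label{sufficiency}

Assume that all $\mathrm B^\sigma(i)$ and $\mathrm C^\sigma(i,j)$ hold. We shall choose
$v_N,v_{N-1},\dots$ in turn, and apply the factor attached to a segment as soon as all
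its vectors have been chosen.

Let $1\le t\le N+1$. A \textbf{path of level $t$} is a function
$h:\{0,\dots,N\}\to\Z$ with $h(b)=0$ for $b<t$ and $|h(b)-h(b-1)|=1$ for $b\ge t$. Given
independent vectors $v_t,\dots,v_N$, put
\[
F_b=\spn\{v_a\mid t\le a\le b\},\qquad P(F,h)=\prod_{b=t}^N\Pi(F_b,h(b)).
\]
Let $u_t,\dots,u_N$ be obtained from $v_t,\dots,v_N$ by the Gram-Schmidt process. Then
$P(F,h)$ projects onto the monomials in which each $u_b$ has sign $h(b)-h(b-1)$.
For $t\ge2$, a path $h'$ of level $t-1$ is a \textbf{successor} of $h$ if
$|h'(b)-h(b)|=1$ for all $b\ge t-1$.

\subsection{Adding one vector}

A suitable choice of the next vector realizes any successor.

\begin{lem}\label{vector}
Let $X$ be a product of operators $T(U,x)$ with $U\subseteq F_N$, and suppose that
$P(F,h)X\ne0$. Let $h'$ be a successor of $h$. Then there is $v_{t-1}\notin F_N$ such
that $P(F',h')X\ne0$, where $F'_b=F_b+\R v_{t-1}$ for $b\ge t-1$.
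\end{lem}
\begin{proof}
Take a unit vector $u\perp F_N$, and put $s(u)=h'(N)-h(N)$ and $s(u_b)=h(b)-h(b-1)$.
The operator $c(u)$ commutes up to sign with $P(F,h)X$. Conjugation by it interchanges
the projections $\Pi(\R u,1)$ and $\Pi(\R u,-1)$, whose sum is the identity. So neither
projection kills $P(F,h)X$, and in particular
\begin{equation}\label{newsign}
\Pi(\R u,s(u))\,P(F,h)\,X\ne0 .
\end{equation}

Set $w_N=u$. For $b=N,\dots,t$ choose $w_{b-1}\in\{w_b,u_b\}$ with
$s(w_{b-1})=h'(b-1)-h(b-1)$. This is possible because
\[
s(w_b)+s(u_b)=h'(b)-h(b-1)=\bigl(h'(b)-h'(b-1)\bigr)+\bigl(h'(b-1)-h(b-1)\bigr),
\]
and two pairs of signs with the same sum agree up to order. The spaces
$G_b=F_b\oplus\R w_b$, for $t-1\le b\le N$, form a complete flag in $F_N\oplus\R u$. Each
$G_b$ is spanned by some of $u_t,\dots,u_N,u$, and the sum of $s$ over these vectors is
$h(b)+s(w_b)=h'(b)$. Hence \eqref{newsign} says that $P(G,h')X\ne0$.

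Now take $v_{t-1}=\sum_{a=t-1}^N\varepsilon^aw_a$ with $\varepsilon>0$. For $a\le b$ the
vector $w_a$ lies in $G_b$, so it either equals $w_b$ or lies in $F_b$. Therefore, modulo
$F_b$, we have $v_{t-1}=\kappa w_b+O(\varepsilon^{b+1})$ with $\kappa\ge\varepsilon^b$. It
follows that $v_{t-1}\notin F_N$, and that $F'_b$ tends to $G_b$ as $\varepsilon\to0$. By
continuity, $P(F',h')X\ne0$ for small $\varepsilon$.
\end{proof}

\subsection{Choosing the next path}

The next lemma is the only place in this section where condition $\mathrm C$ is used.

\begin{lem}\label{estimate}
Consider a run of consecutive segments in an admissible arrangement, starting with
$\nu_i$ and ending with $\nu_j$, along which $b$ is weakly decreasing. Let $M$ be the
largest value of $e$ in the run. Then
\[
|x_i-x_j|\le(b_i-b_j)+(M-e_i)+(M-e_j).
\]
\end{lem}
\begin{proof}
We may assume $i\ne j$, and use induction on the length of the run. Suppose first that
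every inner member $\nu_k$ has $e_k<\min\{e_i,e_j\}$. Then all of them contain $\nu_j$. We
can move $\nu_j$ next to $\nu_i$ without changing $x_i$ or $x_j$. Condition $\mathrm C$ and
\eqref{distance} give $|x_i-x_j|\le b_i-b_j+|e_i-e_j|$, which is the claim.

Otherwise let $\nu_k$ be an inner member with the largest $e_k$. Induction, applied to
the runs from $\nu_i$ to $\nu_k$ and from $\nu_k$ to $\nu_j$, gives
\[
|x_i-x_j|\le(b_i-b_j)+|e_i-e_k|+|e_k-e_j|.
\]
Since $e_k\ge\min\{e_i,e_j\}$, the last two terms add up to $2M-e_i-e_j$.
\end{proof}

\begin{lem}\label{extend}
Let $I$ index a non-empty run as in Lemma \ref{estimate}, with $e_j\le t-1$ for all
$j\in I$. Let $h$ be a path of level $t$ with $|h(b_j)-x_j|\le t-e_j$ for all $j\in I$.
Then $h$ has a successor $h'$ with $|h'(b_j)-x_j|\le t-1-e_j$ for all $j\in I$.
\end{lem}
\begin{proof}
If $b_j\le t-2$, any successor will do for $j$, because $|x_j|\le m_j\le t-1-e_j$. The
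remaining requirements have the form $|h'(a)-y|\le R$, for the following triples
$(a,y,R)$:
\[
(t-2,\,0,\,0);\qquad (b,\,h(b),\,1)\ \text{ for }t-1\le b\le N;\qquad
(b_j,\,x_j,\,t-1-e_j)\ \text{ for }j\in I,\ b_j\ge t-1 .
\]
Any two of them satisfy
\begin{equation}\label{pairwise}
|y-y'|\le R+R'+|a-a'| .
\end{equation}
For two triples of the first two kinds, this holds because $h$ is $1$-Lipschitz and
$h(t-1)=0$. For the first and third kinds it is $|x_j|\le m_j$. For the second and third
kinds it follows from the hypothesis on $h(b_j)$. For two of the third kind it follows
from Lemma \ref{estimate}, as $M\le t-1$.

Define $h'(b)=0$ for $b<t-2$, and
\[
h'(b)=\min_{(a,y,R)}\bigl(y+R+|b-a|\bigr)\qquad\text{for }t-2\le b\le N .
\]
This minimum is $1$-Lipschitz in $b$, and \eqref{pairwise} gives $|h'(a)-y|\le R$ for every
triple. Every triple has $a+y+R\equiv t\bmod2$. So $h'(b)\equiv b+t$ for $b\ge t-2$, whereas
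$h(b)\equiv b+t+1$ for $b\ge t-1$. Hence the steps of $h'$ from $t-2$ on are $\pm1$, and
$h'(b)-h(b)=\pm1$ for $b\ge t-1$.
\end{proof}

\subsection{The induction}

We carry along a level $t$, independent vectors $v_t,\dots,v_N$, a path $h$ of level $t$,
and an admissible arrangement $\sigma$ with its labels. The arrangement is cut into an
initial part, called \emph{finished}, and a final part, called \emph{pending}. We maintain
three properties.
\begin{enumerate}[label=(\alph*)]
\item The finished segments have $e\ge t$. The pending ones have $e\le t$, and are
arranged by weakly decreasing $b$.
\item $P(F,h)X\ne0$, where $X$ is the product of the factors $T(U_i,x_i)$ of the finished
segments, in the order prescribed by $\sigma$.
\item $|h(b_j)-x_j|\le t-e_j$ for every pending $\nu_j$.
\end{enumerate}
At the start $t=N+1$, $h=0$ and $X=1$. All segments are pending and are arranged by weakly
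decreasing $b$, which is admissible. Property (c) follows from condition $\mathrm B$. As
long as some segment is pending, one of the following two cases applies.

\paragraph{Case 1: all pending segments have $e<t$.}
Choose $h'$ by Lemma \ref{extend}, and then $v_{t-1}$ by Lemma \ref{vector}. Properties
(a), (b), (c) now hold at level $t-1$.

\paragraph{Case 2: some pending segment has $e=t$.}
Such segments are nested; let $\nu_k$ be the smallest. Then $U_k=F_{b_k}$, and (c) gives
$h(b_k)=x_k$. By (a), every pending segment to the left of $\nu_k$ contains it. Move $\nu_k$
past these segments, declare it finished, and replace $h$ by the path
\[
h'(b)=\begin{cases}h(b)&\text{if }b\le b_k,\\ 2x_k-h(b)&\text{if }b\ge b_k.\end{cases}
\]
Property (a) is kept. A pending $\nu_j$ that was to the left of $\nu_k$ has $b_j\ge b_k$, so
both $x_j$ and $h(b_j)$ are reflected in $x_k$. One that was to the right has $b_j\le b_k$, so
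neither changes. Thus (c) is kept. Finally, \eqref{commute} gives
\[
P(F,h')\,T(U_k,x_k)\,X=T(U_k,x_k)\,P(F,h)\,X=\Gamma_{U_k^\perp}P(F,h)\,X\ne0,
\]
where the second equality uses $h(b_k)=x_k$. So (b) is kept.

\medskip
Case 1 lowers $t$, and it occurs only for $t\ge2$. Case 2 lowers the number of pending
segments. So we reach a stage at which all segments are finished. Complete
$v_t,\dots,v_N$ to an independent family $v$. By (b), $X^\sigma(v)\ne0$. Lemma
\ref{exchange} and Proposition \ref{dictionary} give $A(\underline p)\ne0$. This completes
the proof of Theorem \ref{main}. \qed

\begin{eg}
Take $G=\U(5,1)$, the translated segments $[4,3],[3,2],[2,1]$, and $\underline p=(2,1,2)$.
The labels are $(2,0,2)$. Writing a path as $(h(1),\dots,h(4))$, the induction runs
\[
(0,0,0,0)\to(0,0,0,1)\to(0,0,1,2)\overset{\nu_1}\Rightarrow(0,0,1,2)\to(0,1,0,1)
\overset{\nu_2}\Rightarrow(0,1,0,-1)\to(1,2,1,0)\overset{\nu_3}\Rightarrow(1,2,3,4),
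\]
where $\to$ is Case 1 and $\Rightarrow$ is Case 2. Hence $A(\underline p)\ne0$.
\end{eg}

\end{document}
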